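\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{Uniqueness of symmetric products of polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct six pairwise non-homeomorphic compact contractible $2$-dimensional polyhedra in $\BR^3$ whose second symmetric products are homeomorphic. This answers the question whether a finite-dimensional continuum can fail to have a unique symmetric product. We also prove that for every $n\geq 3$ a compact connected polyhedron is determined, among all continua, by its $n$-th symmetric product.
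\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a continuum, that is, a compact connected metric space with more than one point. Its \emph{$n$-th symmetric product} in the sense of Borsuk and Ulam \cite{BU} is the space
\[ F_n(X)=\{\xi\subset X \mid 1\leq|\xi|\leq n\} \]
with the Hausdorff metric. In particular $F_1(X)\cong X$, and $F_2(X)=X^2/\mathrm{S}_2$ is the usual symmetric square. One says that $X$ has \emph{unique hyperspace} $F_n(X)$ if every continuum $Y$ with $F_n(Y)\cong F_n(X)$ is homeomorphic to $X$.

Consider first the case of dimension one. Finite graphs have unique hyperspace $F_n(X)$ for all $n$ by a theorem of Casta\~neda and Illanes \cite{CI}, and so do dendrites with a closed set of end points \cite{AHM,HLM}. For $n=2$ uniqueness is known for fans and for indecomposable continua whose non-degenerate proper subcontinua are arcs \cite{ACI}. For $n\geq4$ it holds for the wired continua of Hern\'andez-Guti\'errez and Mart\'inez-de-la-Vega \cite{HM}. In infinite dimension it fails: Illanes, Mac\'ias and Nadler \cite{IMN} found an absolute retract other than the Hilbert cube which has the same symmetric square as the Hilbert cube. This leaves the question whether there is a \emph{finite-dimensional} continuum without unique hyperspace $F_n(X)$; see the survey of Illanes \cite{Il} for the uniqueness problem.

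We show that there is one, and that it can be a polyhedron.

\begin{thm}\label{thm1}
For every $k\geq2$ there exist six pairwise non-homeomorphic compact contractible polyhedra of dimension $k$ whose second symmetric products are all homeomorphic. For $k=2$ they can be taken in $\BR^3$.
\end{thm}

The $2$-dimensional examples are easy to describe. Take a disc, and glue five books with different numbers of pages, along their spines, to five disjoint arcs of its boundary. The resulting space remembers the cyclic order of the books up to reversal. Its symmetric square is unchanged by every even permutation of the books.

The second result says that no other symmetric product of a polyhedron behaves in this way.

\begin{thm}\label{thm2}
Let $X$ be a compact connected polyhedron, let $Y$ be any continuum, and let $h\colon F_n(X)\to F_n(Y)$ be a homeomorphism with $n\geq3$. Then $X\cong Y$. If $n\geq4$, then moreover $h(F_1(X))=F_1(Y)$.
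\end{thm}

The last assertion fails for $n=3$, because $F_3([0,1])$ is a $3$-cell \cite{BU}. It was known when $X=Y$ is a manifold \cite[Corollary 7 and Theorem 17]{HM}. Together with \cite{CI}, the two theorems decide in every dimension which symmetric products determine polyhedra.

\begin{cor}
Let $k,n\geq1$. All compact connected $k$-dimensional polyhedra $X$ have unique hyperspace $F_n(X)$ if and only if $k=1$ or $n\neq2$.
\end{cor}

Theorem~\ref{thm1} should be compared with Ulam's problem whether $X^2\cong Y^2$ implies $X\cong Y$. Fox \cite{Fox} gave a counterexample in dimension $4$, but Rosicki \cite{Ro} proved the implication for compact connected $2$-dimensional polyhedra. Our $2$-dimensional examples therefore have different cartesian squares. Surfaces of finite type are distinguished from each other by any of the quotients $X^n/\mathrm{S}_n$, see Gugnin \cite{Gu} and Chernykh and Gugnin \cite[Theorem 5.3]{CG}.

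The proof of Theorem~\ref{thm2} uses the local cone structure of polyhedra, and it leaves the following open.

\begin{question}
Fix $n\geq3$. Does every finite-dimensional continuum $X$ have unique hyperspace $F_n(X)$?
\end{question}

\section{Preliminaries}

We write $q\colon X\times X\to F_2(X)$ for the quotient map, and
\[ [K,L]=q(K\times L) \]
for subsets $K,L\subset X$. We use the following standard facts, for which we refer to \cite{Mo}. A homeomorphism between the boundaries of two balls extends to the balls by coning. A piecewise linear (PL) $2$-sphere in $\BR^3$ bounds a PL ball. Two orientation preserving embeddings of a closed disc in a connected oriented surface without boundary differ by a compactly supported ambient isotopy. We call the last statement the \emph{disc theorem}.

\begin{lemma}\label{fold}
Let $Q$ be a convex polygon and let $B$ be one of its sides. Then $[B,Q]$ is a PL $3$-ball. Its boundary is the image of $\partial(B\times Q)\setminus\Int(B\times B)$.
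\end{lemma}
\begin{proof}
The space $[B,Q]$ is obtained from the ball $B\times Q$ by folding the boundary square $B\times B$ along its diagonal. Any PL homeomorphism between discs in the boundaries of two PL $3$-balls extends to the balls. So we may replace the ball by $\Delta\times[0,1]$, where $\Delta$ is a triangle, and the fold by the one which folds the base of $\Delta$ at its midpoint. The folded triangle is a disc bounded by the image of the other two sides, and the lemma follows.
\end{proof}

\begin{lemma}\label{pairs}
Let $T\subset Q$ and $T'\subset Q'$ be PL $3$-balls such that $T\cap\partial Q$ and $T'\cap\partial Q'$ are discs. Every homeomorphism $\partial Q\to\partial Q'$ matching these discs extends to a homeomorphism $(Q,T)\to(Q',T')$.
\end{lemma}
\begin{proof}
The closure of $Q\setminus T$ is bounded by a PL sphere, so it is a ball. Extend by coning, first over the disc which separates it from $T$ and then over the two balls.
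\end{proof}

\begin{lemma}\label{convex}
Let $L\subset K$ and $L'\subset K'$ be convex bodies in $\BR^3$.
\begin{enumerate}
\item[(a)] Every homeomorphism $\psi\colon\partial K\to\partial K'$ with $\psi(L\cap\partial K)=L'\cap\partial K'$ extends to a homeomorphism $(K,L)\to(K',L')$.
\item[(b)] Let $\theta$ be a homeomorphism of $\partial L\setminus\partial K$ which is joined to the identity by a compactly supported isotopy. Then $\theta$ extends to a homeomorphism of $K\setminus\Int L$ which is the identity on $\partial K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that $0$ is interior to $L$ and to $L'$. Then
\[ L=\{tu\mid u\in\partial K,\ 0\leq t\leq\lambda(u)\} \]
for a continuous function $\lambda\colon\partial K\to(0,1]$ which equals $1$ exactly on $L\cap\partial K$. Define $\lambda'$ likewise. For (a), send $tu$ to $t'\psi(u)$, where $t\mapsto t'$ maps $[0,\lambda(u)]$ and $[\lambda(u),1]$ affinely and increasingly onto $[0,\lambda'(\psi u)]$ and $[\lambda'(\psi u),1]$. For (b), the radial segments from $\partial L\setminus\partial K$ to $\partial K$ form a product $(\partial L\setminus\partial K)\times[0,1]$, and we run the isotopy along the second factor.
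\end{proof}

\section{The basic construction}\label{sec:construction}

Let $P\subset\BR^2$ be a regular pentagon centred at $0$, and let $R$ be the rotation by $2\pi/5$. Label the sides $B_i$, $i\in\BZ/5$, so that $R(B_i)=B_{i+1}$. Let $A_i$ be the closed middle third of $B_i$, put $A=\bigcup_iA_i$, and let $\Sigma$ be the convex hull of $A$. Thus $\Sigma$ is a decagon and $\Sigma\cap\partial P=A$.

Given a permutation $\sigma$ of $\BZ/5$, we put
\[ R_i=R^{\sigma(i)-i} \]
and we let $\varphi\colon A\to A$ be the homeomorphism which equals $R_i$ on $A_i$. The next proposition is proved in Section~\ref{sec:pentagon}.

\begin{prop}\label{key}
If $\sigma$ is even, there exist a homeomorphism $f$ of $F_2(\Sigma)$ and homeomorphisms $\beta_i\colon A_i\times\Sigma\to A_{\sigma(i)}\times\Sigma$ such that
\begin{enumerate}
\item[(a)] $q\circ\beta_i=f\circ q$ on $A_i\times\Sigma$,
\item[(b)] $\beta_i=\varphi\times\varphi$ on $A_i\times A$.
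\end{enumerate}
\end{prop}

Condition (b) alone is an instance of the classical fact that the product with an interval forgets the order in which bands are attached to a disc. The content of the proposition is that the five maps $\beta_i$ fit together on the symmetric square. We now deduce Theorem~\ref{thm1} from it.

\medskip
\noindent\emph{Step 1.} (The polyhedra)
For $i=0,\dots,4$ let $Z_i$ be the cone over $i+2$ points, and let $z_i$ be its vertex. If $k\geq3$, replace $Z_0$ by the cube $[0,1]^{k-1}$ and let $z_0$ be a corner. Put $W=\bigsqcup_iZ_i\times A_i$ and
\[ X_\sigma=(W\sqcup\Sigma)/\!\sim,\qquad (z_i,a)\sim\varphi(a)\quad\text{for }a\in A_i. \]
This is a compact $k$-dimensional polyhedron which deformation retracts onto $\Sigma$. For $k=2$ it embeds in $\BR^3$: realize the pages of the books $Z_i\times A_i$ as narrow rectangles attached at different angles to the sides of $\Sigma$.

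\medskip
\noindent\emph{Step 2.} (Distinguishing them)
Consider the points of $X_\sigma$ near which $X_\sigma$ is not a surface with boundary. They form five components. The $i$-th is the arc $A_{\sigma(i)}$, along which $i+3$ half-planes meet, except that for $k\geq3$ the $0$-th is a $k$-cell. Among the components of the complement, $\Sigma\setminus A$ is the only one whose closure meets all five.

A homeomorphism $X_\sigma\to X_\tau$ therefore restricts to a homeomorphism of the disc $\Sigma$ which takes $A_{\sigma(i)}$ to $A_{\tau(i)}$ for all $i$. So $\tau\sigma^{-1}$ lies in the dihedral group of order $10$. This group has index $6$ in the alternating group. Hence there are six even permutations for which the spaces $X_\sigma$ are pairwise non-homeomorphic.

\medskip
\noindent\emph{Step 3.} (Gluing)
The space $F_2(X_\sigma)$ is the quotient of the compact space
\[ F_2(W)\ \sqcup\ \bigsqcup_i\,(Z_i\times A_i\times\Sigma)\ \sqcup\ F_2(\Sigma) \]
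by the equivalence relation generated by
\begin{align}
(z,a,\varphi(a'))&\sim\{(z,a),(z_j,a')\} && (z\in Z_i,\ a\in A_i,\ a'\in A_j),\label{rel1}\\
(z_i,a,p)&\sim\{\varphi(a),p\} && (a\in A_i,\ p\in\Sigma).\label{rel2}
\end{align}
Let $\sigma$ be even. Define a homeomorphism of the disjoint union to be the identity on $F_2(W)$, to be $f$ on $F_2(\Sigma)$, and to be
\[ \mathrm{id}_{Z_i}\times\big((\varphi^{-1}\times\mathrm{id}_\Sigma)\circ\beta_i\big) \]
on $Z_i\times A_i\times\Sigma$. By Proposition~\ref{key}(b) it carries the identifications \eqref{rel1} for the identity permutation bijectively to those for $\sigma$. By Proposition~\ref{key}(a) it does the same for \eqref{rel2}. It therefore descends to a homeomorphism $F_2(X_{\mathrm{id}})\cong F_2(X_\sigma)$. This proves Theorem~\ref{thm1}.

\section{The symmetric square of a pentagon}\label{sec:pentagon}

\subsection{The cell structure}
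Let $S\subset F_2(P)$ consist of the sets which meet $\partial P$. Scaling about $0$ exhibits $F_2(P)$ as the cone over $S$. Put
\[ M_i=[B_i,P],\qquad M_J=\bigcap_{j\in J}M_j\quad(\emptyset\neq J\subset\BZ/5). \]
Thus $M_J$ consists of the sets which meet every side indexed by $J$. This decomposition of $S$ has more symmetry than the pentagon.

\begin{prop}\label{simplex}
There is a homeomorphism from $S$ to the boundary of the $4$-simplex which maps each $M_J$ onto the face where the barycentric coordinates indexed by $J$ vanish.
\end{prop}
\begin{proof}
Two points meet at most four sides, so $M_J$ is empty for $|J|=5$. We show that every other $M_J$ is a ball of dimension $4-|J|$ with boundary $\bigcup_{j\notin J}M_{J\cup\{j\}}$. The homeomorphism is then built by coning, one skeleton at a time.

Let $v_i$ be the vertex $B_i\cap B_{i+1}$. Up to rotation there are six cases. First, $M_{1234}$ is the single point $\{v_1,v_3\}$. Next,
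\[ M_{123}=[v_1,B_3]\cup[v_2,B_1],\qquad M_{124}=[v_1,B_4]. \]
The first set consists of two arcs joined at $\{v_1,v_2\}$, and its end points are $\{v_1,v_3\}=M_{1234}$ and $\{v_0,v_2\}=M_{0123}$. The second is an arc with end points $M_{1234}$ and $\{v_1,v_4\}=M_{0124}$.

The set $M_{13}=[B_1,B_3]$ is a square with boundary
\[ [v_0,B_3]\cup\big([v_1,B_3]\cup[v_2,B_1]\big)\cup[v_3,B_1]=M_{013}\cup M_{123}\cup M_{134}. \]
The set $M_{12}$ is the union of the disc $[v_1,P]$ and the square $[B_1,B_2]$. They intersect in the arc $[v_1,B_1\cup B_2]$, which lies in the boundary of both. So $M_{12}$ is a disc with boundary
\[ [v_1,B_3\cup B_4\cup B_0]\cup[v_0,B_2]\cup[v_2,B_1]=M_{123}\cup M_{124}\cup M_{012}. \]
Finally, by Lemma~\ref{fold} the set $M_1$ is a $3$-ball with boundary
\[ [v_0,P]\cup[v_1,P]\cup\bigcup_{j\neq1}[B_1,B_j]=\bigcup_{j\neq1}M_{1j}.\qedhere \]
\end{proof}

We orient the sphere $S$ by the product orientation of its connected open subset $\partial P\times\Int P$. The rotation $F_2(R)$ preserves this orientation.

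\subsection{A convex model}
Put
\[ N_i=[A_i,\Sigma]\subset M_i,\qquad D_{ij}=[A_i,A_j]\quad(i\neq j). \]
By Lemma~\ref{fold} the set $N_i$ is a $3$-ball. A pair in $D_{ij}$ meets no sides other than $B_i$ and $B_j$, so $D_{ij}$ is a disc in the interior of $M_{ij}$. Since $\Sigma\cap\partial P=A$, we have
\begin{equation}\label{contact}
N_i\cap\partial M_i=\bigsqcup_{j\neq i}D_{ij}.
\end{equation}

To isolate the fold, cut $P$ along a line $\ell_i$ parallel to $B_i$ into a thin trapezoid $C_i\supset B_i$ and a polygon $P_i$. We choose the lines so that $R(\ell_i)=\ell_{i+1}$ and so that $C_i$ misses $A_j$ for $j\neq i$. The map $q$ is injective on $B_i\times P_i$, and we identify this set with its image. Then $N_i=N_i'\cup T_i$, where
\[ N_i'=A_i\times(\Sigma\cap P_i),\qquad T_i=[A_i,\Sigma\cap C_i]. \]
These are $3$-balls meeting in the common boundary disc $A_i\times(\Sigma\cap\ell_i)$. The four discs \eqref{contact} lie in $N_i'$ and miss $T_i$.

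\begin{lemma}\label{model}
The pair $(M_i,N_i)$ is homeomorphic to a pair of convex bodies in $\BR^3$.
\end{lemma}
\begin{proof}
The ball $M_i$ is the union of $B_i\times P_i$ and $[B_i,C_i]$ along the disc $B_i\times(P\cap\ell_i)$. By Lemma~\ref{fold} we have PL balls $T_i\subset[B_i,C_i]$, and the smaller meets the boundary of the larger exactly in $A_i\times(\Sigma\cap\ell_i)$. Here we use that $A_i\times A_i$ lies in the interior of the folded square $B_i\times B_i$.

Cut $\Sigma$ along a second parallel line, strictly between $\ell_i$ and $B_i$, and let $\Sigma_i$ be the part not containing $A_i$. The ball $A_i\times(\Sigma_i\cap C_i)$ also meets the boundary of $B_i\times C_i$ exactly in $A_i\times(\Sigma\cap\ell_i)$. The identity of $B_i\times(P\cap\ell_i)$ extends to the boundary spheres by coning, and then by Lemma~\ref{pairs} to a homeomorphism
\[ \big([B_i,C_i],\,T_i\big)\cong\big(B_i\times C_i,\,A_i\times(\Sigma_i\cap C_i)\big). \]
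Together with the identity of $B_i\times P_i$ this gives $(M_i,N_i)\cong(B_i\times P,\,A_i\times\Sigma_i)$.
\end{proof}

\subsection{Adjusting the symmetry}
\begin{prop}\label{adjust}
If $\sigma$ is even, there is a homeomorphism $g$ of $S$ such that for all $i\neq j$
\[ g(N_i)=N_{\sigma(i)},\qquad g=F_2(\varphi)\ \text{ on }D_{ij},\qquad g=F_2(R_i)\ \text{ on }T_i. \]
\end{prop}
\begin{proof}
An even permutation of the coordinates preserves the orientation of the boundary of the $4$-simplex. So Proposition~\ref{simplex} gives an orientation preserving homeomorphism $g$ of $S$ with $g(M_J)=M_{\sigma(J)}$. We modify it, first on the $2$-cells and then on the $3$-cells.

Orient $M_{ij}$ as part of $\partial M_i$, and $M_{\sigma(i)\sigma(j)}$ as part of $\partial M_{\sigma(i)}$. The embedding $g|_{D_{ij}}$ preserves these orientations. So does $F_2(\varphi)|_{D_{ij}}$, since it is the restriction of the orientation preserving map
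\[ R_i\times R_j\colon B_i\times P\to B_{\sigma(i)}\times P. \]
By the disc theorem we can change $g$ on the interior of each $2$-cell so that it equals $F_2(\varphi)$ on $D_{ij}$. By \eqref{contact} and Lemmas~\ref{model} and~\ref{convex}(a), the new map $\partial M_i\to\partial M_{\sigma(i)}$ extends to a homeomorphism
\[ g\colon(M_i,N_i)\to(M_{\sigma(i)},N_{\sigma(i)}), \]
which again preserves the orientation. This secures the first two conditions.

For the third, consider the disc $U_i=T_i\cap\partial N_i$. Both $g$ and $F_2(R_i)$ embed it in the connected surface $\partial N_{\sigma(i)}\setminus\partial M_{\sigma(i)}$, and both preserve the boundary orientation. By the disc theorem and Lemma~\ref{convex}(b) we can change $g$ on $M_i\setminus\Int N_i$, keeping its values on $\partial M_i$, so that it equals $F_2(R_i)$ on $U_i$. It remains to redefine $g$ inside $N_i$. On $T_i$ let it be $F_2(R_i)$. It now maps the sphere $\partial N_i'$ homeomorphically onto $\partial N_{\sigma(i)}'$, and we extend over $N_i'$ by coning.
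\end{proof}

\subsection{Proof of Proposition~\ref{key}}
Let $g$ be as in Proposition~\ref{adjust}. Define $\beta_i$ to be $g$ on $N_i'=A_i\times(\Sigma\cap P_i)$ and to be $R_i\times R_i$ on $A_i\times(\Sigma\cap C_i)$. The two maps agree on the common disc and give a homeomorphism $A_i\times\Sigma\to A_{\sigma(i)}\times\Sigma$. By construction it satisfies (b), and $q\circ\beta_i=g\circ q$.

Extend $g$ conically to $F_2(P)$. For a convex polygon $Q$ with $0$ in its interior and $\xi\in F_2(\BR^2)$, let $\|\xi\|_Q$ be the least $t\geq0$ with $\xi\subset tQ$. Then
\[ \kappa\colon F_2(\Sigma)\to F_2(P),\qquad \kappa(\xi)=\frac{\|\xi\|_\Sigma}{\|\xi\|_P}\,\xi,\qquad\kappa(\{0\})=\{0\}, \]
is a homeomorphism. It is the identity on every $N_i$, because there $\|\xi\|_\Sigma=\|\xi\|_P=1$. Hence $f=\kappa^{-1}\circ g\circ\kappa$ satisfies (a). \qed

\section{Higher symmetric products}\label{sec:higher}

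From now on $n\geq3$. We look for the singletons inside the singular locus of $F_n(X)$. The difficulty is to tell them apart from sets which contain a singular point of $X$. For symmetric products of singular algebraic surfaces, Belmans, Oberdieck and Rennemo \cite[\S4]{BOR} recover the diagonal by separating these two kinds of singularities. Counting local branches of the regular locus, as we do below, is a technique used in dimension one in \cite{CI,AHM}.

If $X$ is a compact polyhedron, then so is $F_n(X)$. Indeed, $F_n$ is a finite colimit of finite powers, so it commutes with the realization of finite simplicial sets. In the situation of Theorem~\ref{thm2}, both $X$ and $Y$ are therefore continua whose $n$-th symmetric product is a polyhedron. This is the only property we use in this section, so everything we prove for $Y$ also holds for $X$.

\subsection{Local invariants}
A \emph{generalized $m$-manifold} is a Euclidean neighbourhood retract (ENR) which has the local integral homology of $\BR^m$ at every point. Call a point of an ENR \emph{regular} if it has a neighbourhood which is a generalized manifold, and \emph{singular} otherwise. We use the following facts, see \cite[\S V.16]{Br} and \cite{Dr}.
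\begin{enumerate}
\item[(G1)] A point of a product of two ENRs is regular if and only if both of its coordinates are regular.
\item[(G2)] If $Z$ is a generalized $m$-manifold and $K$ is a non-empty locally compact subset of a Euclidean space, then $\dim(K\times Z)=\dim K+m$.
\item[(G3)] A connected generalized $m$-manifold is not separated by a closed subset of dimension at most $m-2$.
\item[(G4)] A generalized $1$-manifold is a $1$-manifold.
\end{enumerate}

For a point $w$ of an ENR let $d(w)$ be the local dimension. Let $c(w)$ be $d(w)$ minus the local dimension of the singular set at $w$, with $c(w)=\infty$ if $w$ is regular. The \emph{branches} at $w$ are the elements of $\varprojlim\pi_0(U_{\mathrm{reg}})$, where $U$ runs through the open neighbourhoods of $w$, and $b(w)$ denotes their number. Call $w$ \emph{plain} if $b=1$ on a neighbourhood of $w$. The \emph{type} of $w$ consists of $d(w)$, $c(w)$, $b(w)$, and whether $w$ is plain.

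In a polyhedron the branches at $w$ are the components of the regular part of a small open cone neighbourhood. In particular, if $b(w)=1$ then $d$ is constant near $w$.

\begin{lemma}\label{local}
The space $Y$ is an ENR with the following properties.
\begin{enumerate}
\item[(a)] Every $y\in Y$ is a limit of regular points of local dimension $d(y)$.
\item[(b)] Let $O$ be a neighbourhood of $y$. Every $y'$ close enough to $y$ is joined to $y$ by a path $\gamma\colon[0,1]\to O$ such that $\gamma(t)$ has the type of $y'$ for $t<1$.
\item[(c)] If $b(y)=1$ and $c(y)\geq d(y)$, then $y$ is plain.
\item[(d)] We have $d(\{y\})=nd(y)$, and $d(\{y_1,\dots,y_n\})\geq\sum_id(y_i)$ for all $y_1,\dots,y_n\in Y$, distinct or not.
\item[(e)] If $\xi=\{y_1,\dots,y_n\}$ has $n$ elements, then
\[ d(\xi)=\sum_id(y_i),\qquad c(\xi)=\min_ic(y_i),\qquad b(\xi)=\prod_ib(y_i), \]
and $\xi$ is plain if and only if every $y_i$ is plain.
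\end{enumerate}
\end{lemma}
\begin{proof}
A product of $n$ disjoint open subsets of $Y$ is an open subset of the polyhedron $F_n(Y)$. So $Y$ is an ENR, and by (G1) its regular points are dense. It follows that each $y\in Y$ has an open neighbourhood $U$ such that
\begin{equation}\label{chart}
U\times Z\ \text{ is homeomorphic to an open subset of a polyhedron,}
\end{equation}
where $Z$ is a connected generalized $m$-manifold for some $m$. By (G1) and (G2), a point of $U\times Z$ has the same type as its projection to $U$, except that $d$ is increased by $m$.

Statements (a) and (b) hold in a polyhedron, where for (b) we use the rays of a cone neighbourhood. They follow for $Y$ by projection. In (c) the singular set has dimension at most $0$ near $y$. By (b) any singular point close to $y$ is joined to $y$ by a short path of singular points, so it equals $y$. This proves (c).

The lower bounds for $d$ in (d) and (e) follow by moving the $y_i$ to distinct regular points as in (a). The upper bounds follow from the product and sum theorems for dimension, since $F_n(U)$ is a countable union of compacta which embed in $U^n$. In (e), take small neighbourhoods $U_i$ of the $y_i$. The singular set of $\prod_iU_i$ is the union of the sets $(U_i)_{\mathrm{sing}}\times\prod_{j\neq i}U_j$. When such a set is non-empty, its dimension is $\dim(U_i)_{\mathrm{sing}}+\sum_{j\neq i}d(y_j)$, by (a), (G2) and the product theorem. This gives the formula for $c$. The remaining assertions follow from (G1).
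\end{proof}

\begin{lemma}\label{wall}
Let $\xi\in F_n(Y)$ satisfy $d(\xi)>3$ and $|\xi|<n$. Then $\xi$ is singular. If moreover $|\xi|>1$, then $b(\xi)>1$.
\end{lemma}
\begin{proof}
Suppose that $\xi$ is regular. After a small perturbation, which does not change $d(\xi)$, we may assume that it consists of $n-1$ regular points. Choose small disjoint connected open neighbourhoods $U_i$ of these points, of dimensions $d_i\geq1$. A connected open neighbourhood of $\xi$ is formed by the $n-1$ sheets
\[ U_1\times\dots\times F_2(U_i)\times\dots\times U_{n-1}, \]
glued along $\prod_jU_j$. It is a generalized manifold, and its dimension is $d_i+\sum_jd_j$ for each $i$. Since $\prod_jU_j$ separates it, (G3) gives $d_i=1$ for all $i$. By (G4) the neighbourhood is the product of $\BR^{n-1}$ with the open cone over $n-1$ points. Hence $n=3$ and $d(\xi)=3$, a contradiction.

Now suppose that $|\xi|>1$ and $b(\xi)=1$. Then $d$ is constant near $\xi$, so all regular sets near $\xi$ have $n$ elements. Fix $y\in\xi$. On these regular sets, the number of elements close to $y$ is locally constant. It takes both of the values $1$ and $2$ arbitrarily close to $\xi$, which contradicts $b(\xi)=1$.
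\end{proof}

\subsection{Special points}
Call $\xi\in F_n(Y)$ \emph{special} if it is not plain and
\[ d(\xi)>3,\qquad b(\xi)=1,\qquad c(\xi)\geq d(\xi)/n. \]
This depends only on the type of $\xi$, so homeomorphisms preserve special points. We put
\[ Y^+=\{y\in Y\mid nd(y)>3\}. \]
This set is closed, and it is all of $Y$ if $n\geq4$.

\begin{prop}\label{special}
\leavevmode
\begin{enumerate}
\item[(a)] If $y\in Y^+$ is regular, then $\{y\}$ is special.
\item[(b)] A special set is either a singleton, or it consists of $n$ points which do not all have the same local dimension.
\item[(c)] The special singletons form an open and closed subset of the set of special points.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Let $U$ be a small connected open neighbourhood of $y$. The set $F_n(U)\setminus F_{n-1}(U)$ is dense in $F_n(U)$ and consists of regular points. It is connected, by (G3) applied to $U^n$ if $d(y)\geq2$, and by (G4) if $d(y)=1$. So $b(\{y\})=1$. Since $\dim F_{n-1}(U)\leq(n-1)d(y)$, we have $c(\{y\})\geq d(y)$. By Lemma~\ref{wall} the two-point subsets of $U$ have more than one branch, so $\{y\}$ is not plain.

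(b) By Lemma~\ref{wall} a special set $\xi$ has $1$ or $n$ elements. Suppose that it has $n$ elements $y_i$, all of local dimension $d(\xi)/n$. By Lemma~\ref{local}(e) we have $b(y_i)=1$ and $c(y_i)\geq d(y_i)$. By Lemma~\ref{local}(c) every $y_i$ is plain. So $\xi$ is plain, a contradiction.

(c) Closedness is clear. If $\{y\}$ is special, then $d$ is constant near $\{y\}$ in $F_n(Y)$, hence near $y$ in $Y$. By (b) all special sets near $\{y\}$ are singletons.
\end{proof}

\subsection{Propagation}
Let $h\colon F_n(X)\to F_n(Y)$ be a homeomorphism. Call $x\in X$ \emph{good} if $h(\{x\})$ is a singleton, and \emph{bad} otherwise. The bad points form an open set.

\begin{prop}\label{propagate}
The good points of $X^+$ form an open and closed subset of $X^+$. This subset is non-empty if $X^+$ is non-empty.
\end{prop}
\begin{proof}
We have $n\dim X=\dim F_n(X)=n\dim Y$. Let $x\in X^+$ be regular with $d(x)=\dim X$. Then $h(\{x\})$ is special and has local dimension $n\dim Y$. If it had $n$ elements, they would all have local dimension $\dim Y$. So $x$ is good by Proposition~\ref{special}(b).

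It remains to prove openness. Let $h(\{x\})=\{y\}$, and suppose that $x$ is a limit of bad points of $X^+$. Let $k$ be the largest integer such that $x$ is a limit of bad points of local dimension $k$. Then $nk>3$. Choose a neighbourhood $O_X$ of $x$ which contains no bad point of local dimension greater than $k$. Choose a neighbourhood $O_Y$ of $y$ on which $d\leq d(y)$ and such that $h^{-1}(F_n(O_Y))\subset F_n(O_X)$.

By Lemma~\ref{local}(a) there are regular bad points $x'$ with $d(x')=k$ arbitrarily close to $x$. For such a point Proposition~\ref{special} gives $h(\{x'\})=\{y_1,\dots,y_n\}$ with distinct $y_i$, which we number so that
\[ d(y_1)\leq\dots\leq d(y_n),\qquad d(y_1)<d(y_n),\qquad\sum_id(y_i)=nk. \]
Take $x'$ so close to $x$ that all $y_i$ lie in $O_Y$ and Lemma~\ref{local}(b) gives a path $\gamma$ in $O_Y$ from $y_1$ to $y$. Let $t_0$ be the first time at which $\gamma$ meets $\{y_2,\dots,y_n\}$, and put $t_0=1$ if there is none. Set
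\[ \xi_t=\{\gamma(t),y_2,\dots,y_n\}. \]
By Lemma~\ref{local}(e) the sets $\xi_t$ with $t<t_0$ all have the same type, so they are special. By Proposition~\ref{special}(c) their preimages under $h$ are singletons. Passing to the limit, we get $h^{-1}(\xi_{t_0})=\{x''\}$ for some $x''\in O_X$.

The point $x''$ is bad, because $|\xi_{t_0}|\geq n-1\geq2$. Moreover $\xi_{t_0}=\{p,y_2,\dots,y_n\}$ with $p=y_n$ or $p=y$, and in both cases $d(p)>d(y_1)$. So Lemma~\ref{local}(d) gives $nd(x'')=d(\xi_{t_0})>nk$. This contradicts the choice of $O_X$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2} for \texorpdfstring{$n\geq4$}{n at least 4}}
In this case $X^+=X$ is connected, so every point is good by Proposition~\ref{propagate}. The same holds for $h^{-1}$. Hence $h$ restricts to a homeomorphism $F_1(X)\to F_1(Y)$. \qed

\section{The third symmetric product}

Let $n=3$. If $\dim X=1$, then $X$ is a finite graph and Theorem~\ref{thm2} is proved in \cite{CI}. We therefore assume $\dim X=\dim Y\geq2$. Proposition~\ref{propagate} says nothing about the $1$-dimensional part of $Y$, which we now describe. As before, the same discussion applies to $X$.

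Let $\Gamma$ be the closure of $Y\setminus Y^+$, and let $V$ be the set of singular points of $Y$ in $\Gamma$. In a chart \eqref{chart}, the set $(V\cap U)\times Z$ consists of the singular points in the closure of $\{d=m+1\}$. It is thus a subpolyhedron of dimension at most $m$. So $V$ is locally connected and of dimension at most $0$, hence finite. The chart also shows that the regular set of $Y$ has finitely many components. By (G4) the components of $\Gamma\setminus V$ are open arcs, which we call \emph{edges}. Their ends converge to points of $V$, because $V$ is finite. Hence $\Gamma$ is a finite graph, possibly empty or disconnected, and $\Gamma\cap Y^+\subset V$.

Let $r(y)$ be the number of half-edges at a point $y\in Y^+\cup V$. Let $V_0\subset V$ consist of the vertices with $d(v)\geq2$ or $r(v)\geq3$. Near any other vertex $Y$ is a half-line. Since $Y$ is connected and is not a graph, every edge has an end point in $V_0$, and every point of $V_0\setminus Y^+$ is an end point of an edge which is not a loop.

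Recall that $F_3([0,1])$ is a $3$-cell whose boundary consists of the sets meeting $\{0,1\}$ \cite{BU}. By (G1) and the closedness of the singular set, all sets meeting $V$ are singular. So the $3$-dimensional part of the regular set of $F_3(Y)$ is $F_3(\Gamma\setminus V)$. Its components $C_E$ are indexed by the sets $E$ of one, two or three edges: $C_E$ consists of the sets which meet exactly the edges in $E$. Its frontier is
\[ L=\{\xi\in F_3(\Gamma)\mid\xi\cap V\neq\emptyset\}. \]
Let $K\subset L$ be the closed set of points near which the homeomorphism type of the germ of $F_3(Y)$ is not constant along $L$. The family of the $C_E$ and the set $K$ depend only on the topology of $F_3(Y)$.

\begin{lemma}\label{leaves}
The set $K\cap\overline{C_E}$ is a finite graph. It has a vertex of degree one if and only if $E=\{e\}$ for an edge $e$ which is not a loop. In that case its vertices of degree one are the singletons $\{v\}$, where $v\in V_0$ is an end point of $e$.
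\end{lemma}
\begin{proof}
The set $L$ consists of the finitely many $\xi\subset V$, the open arcs
\[ I(v,w;e)=\big\{\{v,w,a\}\mid a\in e\big\}\qquad(v,w\in V\text{ possibly equal},\ e\text{ an edge}), \]
and an open subset along which the germ is locally constant. We claim that $I(v,w;e)$ lies in $K$ if $v$ or $w$ is in $V_0$, and misses $K$ otherwise.

If neither is in $V_0$, then near the arc $F_3(Y)$ is a $3$-manifold with boundary $L$. If $v\in V_0$, compare $\xi=\{v,w,a\}$ with $\xi'=\{a',w,a\}\in L$, where $a'$ is a point of an edge close to $v$. If $d(v)\geq2$, then $d(\xi)>d(\xi')$ by Lemma~\ref{local}. Otherwise put $r=r(v)\geq3$. For $w\neq v$ we have $b(\xi)=r\,b(\xi')$. For $w=v$ we have $b(\xi)=r+\binom r2$ and $b(\xi')=r$. This proves the claim, and it follows that $K\cap\overline{C_E}$ is a finite graph.

Let $|E|\geq2$, and let $\xi\subset V$ be a non-isolated point of this graph. Then $\xi$ meets $V_0$. Write $\xi=\{v_1,v_2,v_3\}$, where $v_i$ is an end point of $e_i$, $E=\{e_1,e_2,e_3\}$ and $v_1\in V_0$. If $(v_2,e_2)=(v_3,e_3)$, then $e_1\neq e_2$, and we replace $(v_3,e_3)$ by $(v_1,e_1)$. Now $I(v_1,v_3;e_2)$ and $I(v_1,v_2;e_3)$ are distinct arcs of the graph which end at $\xi$. So $\xi$ has degree at least two.

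Let $E=\{e\}$. If $e$ is a loop at $v$, the graph is the circle $\overline{I(v,v;e)}$. Suppose that $e$ has distinct end points $v,w$. Then $I(v,w;e)$ is a loop of the graph at $\{v,w\}$. The only other arcs in $\overline{C_E}$ are $I(v,v;e)$ and $I(w,w;e)$, which join $\{v,w\}$ to $\{v\}$ and to $\{w\}$. They lie in $K$ exactly when $v\in V_0$ and $w\in V_0$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2} for $n=3$]
By Lemma~\ref{leaves}, the map $h$ induces a bijection between the edges of $X$ and of $Y$ which are not loops. It matches the singletons of their end points in $V_0$, so these end points are good.

By Proposition~\ref{propagate} the bad points of $X^+$ form a proper open and closed subset of $X^+$. The only edges attached to this subset are loops. Its union with these loops is therefore a proper open and closed subset of $X$, hence empty. Applying the same argument to $h^{-1}$, we see that the restriction of $h$ to singletons gives a homeomorphism
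\[ X^+\cup V_0(X)\longrightarrow Y^+\cup V_0(Y). \]

For $x\in X^+\cup V_0(X)$ and $r=r(x)$, the number of $3$-dimensional branches of $F_3(X)$ at $\{x\}$ is $r+\binom r2+\binom r3$. So the homeomorphism preserves $r$. Since it is compatible with the bijection on edges which are not loops, it also preserves the number of loops at each point. It therefore extends over all closed edges to a homeomorphism $X\to Y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHM} G.~Acosta, R.~Hern\'andez-Guti\'errez, V.~Mart\'inez-de-la-Vega, \emph{Dendrites and symmetric products}, Glas. Mat. Ser. III \textbf{44} (2009), 195--210.

\bibitem{ACI} J.~G.~Anaya, E.~Casta\~neda-Alvarado, A.~Illanes, \emph{Continua with unique symmetric product}, Comment. Math. Univ. Carolin. \textbf{54} (2013), 397--406.

\bibitem{BOR} P.~Belmans, G.~Oberdieck, J.~V.~Rennemo, \emph{Automorphisms of Hilbert schemes of points on surfaces}, Trans. Amer. Math. Soc. \textbf{373} (2020), 6139--6156.

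\bibitem{BU} K.~Borsuk, S.~Ulam, \emph{On symmetric products of topological spaces}, Bull. Amer. Math. Soc. \textbf{37} (1931), 875--882.

\bibitem{Br} G.~E.~Bredon, \emph{Sheaf theory}, 2nd ed., Graduate Texts in Mathematics 170, Springer, 1997.

\bibitem{CI} E.~Casta\~neda, A.~Illanes, \emph{Finite graphs have unique symmetric products}, Topology Appl. \textbf{153} (2006), 1434--1450.

\bibitem{CG} G.~Chernykh, D.~Gugnin, \emph{On bordism classes of symmetric products of surfaces}, arXiv:2611.07813.

\bibitem{Dr} A.~N.~Dranishnikov, \emph{Cohomological dimension theory of compact metric spaces}, Topology Atlas Invited Contributions \textbf{6} (2001), 7--73.

\bibitem{Fox} R.~H.~Fox, \emph{On a problem of S.~Ulam concerning Cartesian products}, Fund. Math. \textbf{34} (1947), 278--287.

\bibitem{Gu} D.~V.~Gugnin, \emph{On homeomorphism type of symmetric products of compact Riemann surfaces with punctures}, arXiv:1606.00453.

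\bibitem{HM} R.~Hern\'andez-Guti\'errez, V.~Mart\'inez-de-la-Vega, \emph{Rigidity of symmetric products}, Topology Appl. \textbf{160} (2013), 1577--1587.

\bibitem{HLM} D.~Herrera-Carrasco, M.~de~J.~L\'opez, F.~Mac\'ias-Romero, \emph{Dendrites with unique symmetric products}, Topology Proc. \textbf{34} (2009), 175--190.

\bibitem{Il} A.~Illanes, \emph{Uniqueness of hyperspaces}, Questions Answers Gen. Topology \textbf{30} (2012), 21--44.

\bibitem{IMN} A.~Illanes, S.~Mac\'ias, S.~B.~Nadler, Jr., \emph{Symmetric products and $Q$-manifolds}, arXiv:math/9906162.

\bibitem{Mo} E.~E.~Moise, \emph{Geometric topology in dimensions $2$ and $3$}, Graduate Texts in Mathematics 47, Springer, 1977.

\bibitem{Ro} W.~Rosicki, \emph{On a problem of S.~Ulam concerning Cartesian squares of $2$-dimensional polyhedra}, Fund. Math. \textbf{127} (1987), 101--125.

\end{thebibliography}

\end{document}
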